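# Optimal Prediction of Collapse in the Fiber Bundle Model of Earthquakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earthquake models show many precursors of catastrophic failure, but a precursor alone does not say how short a reliable alarm can be. We answer this question for an equal-load-sharing bundle of $N\to\infty$ fibers. We find the exact best trade-off between the probability of missing the collapse and the duration of the alarm. The duration is of order $N^{1/3}$, and the trade-off is a universal curve given by Airy functions. Every point of the curve is attained by a rule that sees only burst sizes and does not know the strength distribution. The curve remains attainable when only bursts of size at least $s$ are recorded, provided $s=o(N^{2/3})$. If $s\gg N^{2/3}$, any useful alarm needs a duration of order at least $N^{1/2}$.

## *Introduction*

An earthquake alarm is useful if it is on when the earthquake comes and off most of the remaining time. Real faults cannot be watched closely, so prediction methods are first tried on models. Pradhan's review [1] collects several such methods. A central one concerns the fiber bundle model. There the burst sizes follow a power law with exponent $5/2$ [2], which crosses over to $3/2$ near collapse [3], and the crossover is proposed as a warning.

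Other proposals use extrapolation of the susceptibility or of the mean burst size [4,5], record statistics [6], supervised learning [7] and inequality indices [8]; see [9] for a recent survey. They rest on mean-field calculations, simulations or experiments. Forecasts have also been updated from the observed damage in a hierarchical bundle [10], and tested by simulation in a regenerating bundle [11]. To our knowledge, no optimality result is known for the standard bundle.

In this report we determine the best asymptotic performance of any prediction method in this model, and we construct a method that achieves it.

## *Basic facts*

### *The bundle*

The $N$ fibers have independent positive thresholds with distribution function $P$ and finite second moment. The density $p$ is positive inside its support, which is an interval. Let $R(x)$ count the thresholds not exceeding $x$. At strain $x$ the bundle carries the force

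$$\Phi(x)=x[N-R(x)],\qquad E\Phi(x)=Nf(x),\qquad f(x)=x[1-P(x)].$$

The external load rises slowly at a constant rate, so load serves as time. When the strain has reached $x$, the load is $\Phi^*(x)=\sup_{y\le x}\Phi(y)$.

A strain is *stable* if $\Phi(x-)=\Phi^*(x)$. A failure at a stable strain is a *trigger*, and its *burst* consists of all failures until $\Phi$ recovers its previous level. The last burst is the *collapse*. It is triggered at a strain $x_*$ and at the load $F_c=\sup\Phi$. The *damage* is the number of broken fibers.

Put

$$\lambda=\frac{p}{1-P},\qquad a(x)=x\lambda(x),\qquad \alpha(u)=a(P^{-1}(u)),$$

so that $f'=(1-P)(1-a)$. We make the following assumptions.

- $f$ has a unique global maximum, at a point $x_c$ inside the support. Write $u_c=P(x_c)$ and $k_c=Nu_c$.
- $\alpha$ is continuous on $[0,u_c]$ and smaller than $1$ on $[0,u_c)$.
- $\alpha$ is $C^2$ near $u_c$, with $\kappa=\alpha'(u_c)>0$.

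Then $\alpha(u_c)=1$. The uniform distribution on $[0,1]$ and all Weibull distributions satisfy these assumptions.

The critical scales of damage, strain and load are

$$b=(2N/\kappa)^{2/3},\qquad w=\frac{b}{Np(x_c)},\qquad \ell=x_c\sqrt b .$$

Thus $\ell w\asymp1$ and $Nw\asymp\ell^2$. Below, $c$ and $C$ are positive constants independent of $N$, and we ignore rounding to integers.

### *Alarms*

An *alarm* is a predictable process $A(x)\in\{0,1\}$. Its value may depend on $N$, on $P$, on all thresholds below $x$ and on independent randomness. It may be switched on and off any number of times. This class contains every rule that decides at each load from what was seen at smaller loads.

Following Molchan's error diagram [12], we judge an alarm by its miss probability and its mean duration:

$$\nu_N=\Pr[A(x_*)=0],\qquad \tau_N=ED/\ell,\qquad D=\int A\,d\Phi^* .$$

### *Brownian motion with parabolic drift*

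Let $X(t)=W(t)-t^2$, where $W$ is two-sided Brownian motion. Put $X^*(t)=\max_{v\le t}X(v)$ and

$$\Psi(t,y)=\Pr\Big[\max_{v\ge t}X(v)-X(t)\le y\Big].$$

We use the following results of Groeneboom [13], in the form of Theorem 3.1 and Corollary 3.2 of [14]. The function $\Psi(t,\cdot)$ is continuous, and

$$H(t):=\lim_{y\downarrow0}\frac{\Psi(t,y)}{y}=\frac{e^{2t^3/3}}{4^{1/3}\pi}\int_{-\infty}^{\infty}\frac{e^{-itv}\,dv}{\mathrm{Ai}(i2^{-1/3}v)}. \tag{1}$$

The location of the maximum of $X$ has Chernoff's density $\tfrac12H(t)H(-t)$.

Since $X(t+v)-X(t)$ has drift $-2tv-v^2$, both $\Psi$ and $H$ are nondecreasing in $t$. The function $H$ is also analytic and not identically zero, so it is positive.

## *Prediction schemes*

The analysis has four parts: (A) the hazard rate of collapse near the critical point, (B) the best alarm for an observer with complete information, (C) an equally good alarm that uses only burst sizes, and (D) the limit set by a detection threshold.

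### (A) *Hazard of collapse*

The Brownian description of the bundle strength goes back to Barbour, Smith, and Daniels and Skyrme [15]. We prove the version that we need, which includes moment bounds.

**Lemma 1.** *Let $X_N(t)=[\Phi(x_c+wt)-\Phi(x_c)]/\ell$ and $X_N^*(t)=\sup_{v\le t}X_N(v)$.*

*(i) The quantities $X_N$, $X_N^*$, $\sup X_N$ and $(x_*-x_c)/w$ converge jointly in law to $X$, $X^*$, $\max X$ and $\arg\max X$. The variables $\sup X_N$ and, for each $t$, $X_N^*(t)$ are uniformly integrable.*

*(ii) Restart the bundle at strain $y$ with $n$ intact fibers, where $(y-x_c)/w\to t$ and $n/N\to1-u_c$. Then $\sup_{z\ge y}[\Phi(z)-\Phi(y)]/\ell$ has limiting distribution function $\Psi(t,\cdot)$.*

*Proof.* Put $U=R-NP$ and $G=\Phi-Nf=-xU$. The choice of scales gives $N[f(x_c+wt)-f(x_c)]/\ell\to-t^2$. The invariance principle for the local empirical process gives $[G(x_c+wt)-G(x_c)]/\ell\to W(t)$ in law, uniformly on compact sets.

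It remains to control large $|t|$. By symmetrization and Doob's inequality, the oscillation of $U$ over an interval has mean square at most $CN$ times the probability of that interval. Apply this to intervals around $x_c$ and to the half-lines $[2^j,\infty)$. Since the second moment is finite,

$$E\sup_xG(x)^2\le CN,\qquad E\sup_{|x-x_c|\le r}[G(x)-G(x_c)]^2\le CN\min(r,1). \tag{2}$$

Let $\bar t=\min(|t|,1/w)$. Summing (2) over dyadic ranges of $t$ shows that

$$\Gamma=\sup_t\frac{|G(x_c+wt)-G(x_c)|}{\ell\,(1+\bar t)^{2/3}}$$

satisfies $E\Gamma^2\le C$. Also $f(x)\le f(x_c)-c\min((x-x_c)^2,1)$. Hence

$$X_N(t)\le-c\,\bar t^{\,2}+\Gamma(1+\bar t)^{2/3}.$$

This confines the maxima to bounded $t$ in probability. It also gives $\sup X_N\le C(1+\Gamma^{3/2})$, which is bounded in $L^{4/3}$. For fixed $t$ we have $X_N^*(t)\ge X_N(t)\ge-C(1+\Gamma)$. This proves (i).

After a restart, the thresholds are independent and conditioned to exceed $y$. The mean force is $nf(z)/[1-P(y)]$, with $n/[1-P(y)]\sim N$. The same argument, anchored at $y$, proves (ii). ∎

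With $n=N-R(x-)$ intact fibers, failures occur at rate $n\lambda(x)$ per unit strain. Also $d\Phi^*=n\,dx$ at stable strains, and $d\Phi^*=0$ elsewhere. Triggers therefore have compensator $\lambda\,d\Phi^*$.

Let $q(x,n)$ be the probability that a trigger in the state $(x,n)$ starts the collapse. The hazard of collapse per unit load is $\eta(x,n)=\lambda(x)q(x,n)$. By the Markov property, every alarm satisfies

$$\Pr[A(x_*)=1]=E\int A\,\eta\,d\Phi^*. \tag{3}$$

An alarm can switch on the scale of single bursts, so we need $\eta$ state by state. Call a state *typical* if $|n/N-(1-u_c)|\le N^{-1/4}$.

**Lemma 2.** *For every $K$, $\ell\,\eta(x_c+wt,n)\to H(t)$ uniformly over typical states with $|t|\le K$.*

*Proof.* It suffices to treat a sequence of typical states with $(x-x_c)/w\to t$. After the trigger, let $n_y$ be the number of fibers intact at strain $y$, and put $V(y)=xn-\Phi(y)$.

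The process $V$ starts at $x$, decreases continuously, and jumps up by $y$ at each failure. The burst is the collapse if $V$ never returns to zero. The drifts of $V$ and $V^2$ are

$$-n_y[1-a(y)]\qquad\text{and}\qquad n_y\big\{y\,a(y)-2V[1-a(y)]\big\}.$$

Fix $\delta\in(0,1)$ and a small $\varepsilon>0$. Let $\sigma$ be the first $y$ with $V(y)=0$, $V(y)\ge\varepsilon\ell$ or $y=x+\delta w$. Put $T=E(\sigma-x)$.

Up to $\sigma$ we have $n_y=(xn-V)/y\sim N(1-u_c)$ and $|1-a|\le Cw$. Since $\ell w\asymp1$, optional stopping gives, for small $\varepsilon$,

$$EV(\sigma)=x+O(NwT),\qquad cNT\le EV(\sigma)^2\le2\varepsilon\ell\,EV(\sigma).$$

The constants do not depend on $\varepsilon$ or $\delta$. It follows that $NT\le C\varepsilon\ell$. Therefore $EV(\sigma)=x+O(\varepsilon)$, and

$$\Pr[\sigma=x+\delta w]\le\frac{T}{\delta w}\le\frac{C\varepsilon}{\delta\ell}. \tag{4}$$

The overshoot of $V$ above $\varepsilon\ell$ is bounded, so

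$$\varepsilon\ell\,\Pr[V(\sigma)\ge\varepsilon\ell]=x_c+O(\varepsilon+\varepsilon^2/\delta)+o(1).$$

Given such an exit, Lemma 1(ii) and the monotonicity of $\Psi$ put the probability of never returning to zero between $\Psi(t,\varepsilon)-o(1)$ and $\Psi(t+\delta,\varepsilon)+o(1)$. Together with (4), this places every limit point of $\ell q/x_c$ between

$$\big[1-C(\varepsilon+\varepsilon^2/\delta)\big]\frac{\Psi(t,\varepsilon)}{\varepsilon}
\quad\text{and}\quad
\big[1+C(\varepsilon+\varepsilon^2/\delta)\big]\frac{\Psi(t+\delta,\varepsilon)}{\varepsilon}+\frac{C\varepsilon}{\delta}.$$

Let $\varepsilon\to0$ and then $\delta\to0$. By (1), $\ell q\to x_cH(t)$. Finally, $\lambda(x_c)=1/x_c$. ∎

### (B) *Prediction with complete information*

Molchan showed that an optimal alarm is on exactly when the hazard exceeds a threshold [12]. Lemma 2 lets us evaluate the resulting errors. For real $\theta$ define

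$$\boxed{\ \nu(\theta)=\frac12\int_{-\infty}^{\theta}H(t)H(-t)\,dt,\qquad \tau(\theta)=\frac12\int_\theta^\infty H(-t)\,dt.\ } \tag{5}$$

This curve does not depend on $P$.

**Theorem 1.** *For every sequence of alarms and every $\theta$,*

$$\liminf_{N\to\infty}\,[\nu_N+H(\theta)\tau_N]\ \ge\ \nu(\theta)+H(\theta)\tau(\theta). \tag{6}$$

*In particular, $\limsup\nu_N\le\nu(\theta)$ forces $\liminf\tau_N\ge\tau(\theta)$. The alarm $A_\theta(x)=\mathbf 1\{x\ge x_c+\theta w\}$ has $(\nu_N,\tau_N)\to(\nu(\theta),\tau(\theta))$.*

*Proof.* Let $\rho(dt)=E\,dX^*(t)$. By Lemma 1, the measures $E\,dX_N^*$ converge to $\rho$ on bounded intervals. On such an interval, all states are typical with probability tending to one. By uniform integrability, removing the other states changes these measures by $o(1)$.

Apply (3) to the indicator of the typical states with $t$ in a bounded interval $I$. Lemmas 1 and 2 give

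$$\Pr[\arg\max X\in I]=\int_IH\,d\rho .$$

Comparison with Chernoff's density yields $\rho(dt)=\frac12H(-t)\,dt$. Hence

$$\nu(\theta)=\Pr[\arg\max X<\theta],\qquad \tau(\theta)=E[\max X-X^*(\theta)]. \tag{7}$$

The claim about $A_\theta$ now follows from Lemma 1.

For an arbitrary alarm and any $\mu>0$, equation (3) applied to $1-A$ gives

$$\nu_N+\mu\tau_N=E\int\big[(1-A)\,\ell\eta+A\mu\big]\,dX_N^*\ \ge\ E\int\min(\ell\eta,\mu)\,dX_N^* .$$

Keep only typical states with $|t|\le K$. Let $N\to\infty$ and then $K\to\infty$. The lower limit is at least $\int\min(H,\mu)\,d\rho$. Since $H$ is nondecreasing, for $\mu=H(\theta)$ this is the right side of (6). ∎

#### *The cost of a reliable alarm*

Letting $\theta\to\infty$ in (6) shows that an alarm with $ED=o(N^{1/3})$ misses the collapse with probability tending to one.

At $\theta=0$ we have $\nu=1/2$. Equation (7) and the constants computed in [16] give

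$$\tau(0)=2^{-1/3}(0.99619\ldots-0.69552\ldots)\approx0.239 .$$

For uniform thresholds $\ell=(N/16)^{1/3}$. Even odds then cost a mean alarm of about $0.095\,N^{1/3}$, out of a total load close to $N/4$.

As $\theta\to-\infty$, equation (7) gives $\tau(\theta)\sim\theta^2$, while $-\ln\nu(\theta)\sim\frac23|\theta|^3$ [13]. Hence

$$\tau\sim\Big(\frac32\ln\frac1\nu\Big)^{2/3}\qquad(\nu\to0).$$

### (C) *Prediction from burst sizes alone*

The alarm $A_\theta$ requires the strain and the distribution $P$. We now remove both requirements. The idea of extrapolating a diverging response is taken from [4,5]. The task is to do it with an error smaller than the critical window.

#### *The counting rule*

Fix $\gamma\in(2/3,5/6)$ and put $h=N^\gamma$. Divide the failures, in order, into blocks of $h$ fibers. Let $\beta_j$ be the number of triggers in block $j$. It can be read off the sequence of burst sizes.

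1. Wait for the first block $J\ge2$ with $\beta_J<\frac34\beta_{J-1}$.
2. Compute
$$\hat k=\Big(J-\frac12\Big)h+\frac{h\beta_J}{\beta_{J-1}-\beta_J},\qquad \hat b=\Big(\frac{2h^2}{\beta_{J-1}-\beta_J}\Big)^{2/3}.$$
3. From then on, keep the alarm on whenever the damage is at least $\hat k+\theta\hat b$.

**Theorem 2.** *For every $P$ satisfying our assumptions and every $\theta$, the counting rule has $(\nu_N,\tau_N)\to(\nu(\theta),\tau(\theta))$.*

#### *Number of bursts in a block*

Let $B_k$ be the number of triggers among the first $k$ failures.

**Lemma 3.** *Let $h=LN^{2/3}$, with $L\to\infty$ and $L=o(N^{1/6})$. Outside an event of probability at most $C\exp(-cL^{1/5})$, we have $\sup|U|\le N^{5/9}$ and the following estimates. Uniformly for $0\le j<k\le k_c-h$ with $h/2\le k-j\le2h$, and with $d=k_c-(j+k)/2$,*

$$B_k-B_j=(1+o(1))\,(k-j)\,[1-\alpha(u_c-d/N)], \tag{8}$$

$$B_k-B_j=\kappa(k-j)\,d/N+o(hN^{-1/3})\qquad\text{if }d\le6h. \tag{9}$$

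*Proof.* We use an exploration walk of the kind familiar from random graphs and epidemics [17]. Remove the fibers one at a time, in order of threshold.

Let $y_i$ be the load per remaining fiber just before removal $i$. Just after it, this is $y_i'=y_i(N-i+1)/(N-i)$. Let $\xi_i$ count the thresholds in $(y_i,y_i']$, and let $Q_i=R(y_i')-i$ count the overloaded fibers still waiting, with $Q_0=0$. Failure $i$ is a trigger exactly when $Q_{i-1}=0$. Thus $Q_i=\max(Q_{i-1},1)-1+\xi_i$, and

$$B_k=\sum_{i\le k}(1-\xi_i)+Q_k. \tag{10}$$

Given the past, $\xi_i$ is binomial with $N-R(y_i)$ trials and success probability $1-\exp(-\int_{y_i}^{y_i'}a(x)\,dx/x)$. Call its mean $m_i$.

Put $k_1=k_c-h$. Call step $i\le k_1$ *regular* if $R(y_i)\le i+N^{5/9}$ and $|U(y_i)|\le N^{5/9}$. At a regular step, $P(y_i)=i/N+O(N^{-4/9})$. Hence $m_i=\alpha(i/N)+o(1)$ uniformly, and the error is $O(N^{-4/9})$ when $i/N$ is near $u_c$. Since $k_c-i\ge h$,

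$$1-m_i=(1+o(1))[1-\alpha(i/N)]\ge c(k_c-i)/N. \tag{11}$$

Let $Y_k=\sum_{i\le k}(\xi_i-m_i)$, stopped before the first irregular step. Its increments are centered binomials with bounded means. The exponential martingale inequality therefore gives

$$\Pr[\,Y\text{ oscillates by at least }v\text{ over }r\text{ given consecutive steps}\,]\le Ce^{-cv^2/r},\qquad v\le r. \tag{12}$$

Put $g(d)=L^{1/10}h^{1/2}(d/h)^{2/3}$. Apply (12) on dyadic ranges of $k_c-k$, and apply the Dvoretzky–Kiefer–Wolfowitz inequality to $U$. Outside an event of the stated probability,

$$\sup|U|\le N^{5/9},\qquad |Y_k-Y_{k_1}|\le g(k_c-k)\quad\text{for all }k\le k_1 .$$

We work on this event. For $h\le d\le N$ we have

$$g(d)\le L^{-7/5}\,hd/N,\qquad g(d)\le L^{-1/15}N^{5/9}. \tag{13}$$

Suppose steps $1,\dots,k$ are regular, and let $j<k$ be the last index with $Q_j=0$. By (11),

$$0\le Q_k=1+\sum_{i=j+1}^k(\xi_i-1)\le1-c\,\frac{(k-j)(k_c-j)}{N}+2g(k_c-j).$$

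If $k_c-j>2(k_c-k)$, then $k-j>h$, and the right side is negative by (13). This is impossible, so

$$Q_k\le Cg(k_c-k)=o(N^{5/9}).$$

As $R(y_{k+1})=k+\max(Q_k,1)$, the next step is regular too. By induction, all steps up to $k_1$ are regular.

Equation (10) now gives, for the pairs $j,k$ in the lemma,

$$B_k-B_j=\sum_{i=j+1}^k(1-m_i)+O(g(d)).$$

With (11) and (13), this proves (8).

For $d\le6h$, expand $\alpha$ to first order at $u_c$. The total error is

$$O\big(h^3N^{-2}+hN^{-4/9}+L^{1/10}h^{1/2}\big)=o(hN^{-1/3}),$$

which proves (9). ∎

*Proof of Theorem 2.* Work on the event of Lemma 3, and put $d_j=k_c-(j-\frac12)h$. The function $[1-\alpha(u_c-v)]/v$ extends to a continuous positive function on $[0,u_c]$. So (8) gives

$$\frac{\beta_j}{\beta_{j-1}}=(1+o(1))\,\frac{d_j}{d_j+h}$$

uniformly over blocks that end by $k_c-h$.

This ratio exceeds $3/4$ when $d_j\ge3.5h$. It is below $3/4$ at the first $j$ with $d_j<2.7h$, and that block ends before $k_c-h$. Hence $1.7h\le d_J<3.5h$.

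By (9),

$$\beta_J=\frac{\kappa h}{N}\big[d_J+o(N^{2/3})\big],\qquad \beta_{J-1}-\beta_J=\frac{\kappa h^2}{N}\big[1+o(1/L)\big].$$

Therefore

$$\hat k=k_c+o(b),\qquad \hat b=(1+o(1))\,b. \tag{14}$$

In particular $\hat k+\theta\hat b>Jh$, so the estimates are available before they are needed.

On the same event, $R(x_c+wt)=k_c+bt+o(b)$ for bounded $t$. Thus, for every $\varepsilon>0$ and all large $N$,

$$A_{\theta+\varepsilon}\le A\le A_{\theta-\varepsilon}\qquad\text{at all stable strains}. \tag{15}$$

The exceptional event has probability at most $C\exp(-N^c)$. On it $D\le F_c$, and $EF_c^2\le CN^2$ by (2). Its contribution to $\nu_N$ and $\tau_N$ is therefore $o(1)$. Apply Theorem 1 to $A_{\theta\pm\varepsilon}$ and let $\varepsilon\to0$. ∎

### (D) *Prediction from incomplete catalogs*

Seismic and acoustic catalogs omit small events. Spatially incomplete recording of bundles was studied numerically in [18]. Here we suppose that only bursts of size at least $s=s_N$ are recorded. The observer sees these bursts and the current load, and nothing else.

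**Theorem 3.**

*(a) If $s=o(N^{2/3})$, then for every $\theta$ there is an alarm, depending on $N$ and $s$ but not on $P$, with $(\nu_N,\tau_N)\to(\nu(\theta),\tau(\theta))$.*

*(b) If $s/N^{2/3}\to\infty$, then every sequence of alarms with $\limsup\nu_N<1$ has $\liminf ED/\sqrt N>0$, even if $P$ is known.*

#### *Probability of recording a burst*

Let

$$\pi_r=\sum_{j\ge r}\frac{e^{-j}j^{j-1}}{j!}\asymp r^{-1/2}.$$

This is the tail of the total size of a critical Poisson branching process.

**Lemma 4.** *Let $N^{-1/3}\le\delta=o(1)$ and $r\le\delta^{-2}$. Suppose a burst is triggered within $\delta$ of $x_c$, with at least $cN$ fibers intact. Given the past, it reaches size $r$ with probability $\pi_r+O(\delta)$.*

*Proof.* The event is decided within $r$ removals, by the time $r$ overloaded fibers have been found. Until then the strain moves by $O(r/N)=O(\delta)$. Each $\xi_i$ is binomial with mean $1+O(\delta)$ and success probability $O(1/N)$.

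By Le Cam's inequality, these variables can be coupled to Poisson variables with the same conditional means, except with probability $O(r/N)=O(\delta)$. We may therefore compare the burst with branching processes of Poisson mean $\mu=1\pm C\delta$.

Such a process has total size $j$ with probability $p_\mu(j)=e^{-\mu j}(\mu j)^{j-1}/j!\le Cj^{-3/2}$. Moreover,

$$\Big|\frac{d}{d\mu}\sum_{j<r}p_\mu(j)\Big|=\frac1\mu\Big|\sum_{j<r}p_\mu(j)[1+j(\mu-1)]\Big|\le C(1+\delta\sqrt r)\le C .$$

Integrating from $\mu=1$ proves the lemma. ∎

#### *A low detection threshold*

To prove (a), put

$$L=(N^{2/3}/s)^{1/20},\qquad h=LN^{2/3},\qquad S=N^{2/3}/L^4 .$$

Then $L\to\infty$, $L\le N^{1/30}$ and $S\ge s$. The alarm is as follows.

1. Wait for the first burst of size at least $S$.
2. After it, run the counting rule on the recorded bursts only. Blocks and damage now count recorded fibers, and $\beta_j$ is the number of recorded triggers in block $j$ divided by $\pi_s$.
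3. Switch the alarm off for good once it has been on for a load $N^{1/3}\ln L$.

We work on the event of Lemma 3 and discard further events of total probability $O(1/L)$. In sums over triggers we keep only those satisfying the hypotheses of Lemma 4. On our event this omits nothing in the ranges considered.

*The rule does not start early.* Suppose a burst of size at least $S$ is triggered at failure $k_c-d$, with $d\ge L^3N^{2/3}$. Its first $S-1$ removals satisfy $\sum(\xi_i-1)\ge0$. By (11), $Y$ rises by at least $cSd/N$ over these steps.

Group the possible starting indices into runs of length $S$. By (12), a run at distance $d$ contributes at most $C\exp(-cSd^2/N^2)$. The sum over all runs is at most $CL^5e^{-cL^2}$.

*The rule does not start late.* By (8), there are at least $cL^2N^{1/3}$ triggers between failures $k_c-20h$ and $k_c-10h$. Apply Lemma 4 with $\delta=CLN^{-1/3}$. Each of these bursts reaches size $S$ with conditional probability at least $cL^2N^{-1/3}$. The probability that none does is at most $e^{-cL^4}$.

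By (8), any $h$ consecutive failures before $k_c-h$ include a trigger. So the starting burst ends at a damage $k_0$ with

$$k_c-L^3N^{2/3}\le k_0\le k_c-8h .$$

*Little damage is hidden after the start.* Take $\delta=CL^3N^{-1/3}$. Every failure within $L^3N^{2/3}$ of $k_c$ has its threshold within $\delta$ of $x_c$. By the compensator formula and Lemma 1, the expected number of triggers in this range of strains is at most

$$C\,E[F_c-\Phi(x_c-\delta)]\le C(N\delta^2+\ell)\le CL^6N^{1/3}. \tag{16}$$

By Lemma 4, each burst hides at most $\sum_{r<s}(\pi_r+C\delta)\le C\sqrt s=CL^{-10}N^{1/3}$ fibers on average. The expected hidden damage is thus at most $CL^{-4}N^{2/3}$. By Markov's inequality, we may assume that the hidden damage is at most $N^{2/3}/L$.

*The recorded count is accurate.* For each of these bursts, consider $\mathbf 1\{\text{size}\ge s\}/\pi_s-1$. Its conditional mean is $O(\delta\sqrt s)=O(L^{-7})$, and its conditional variance is $O(\sqrt s)$.

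By (16), the absolute conditional means have expected sum $O(N^{1/3}/L)$. The martingale part has variance $O(N^{2/3}/L^4)$. By the inequalities of Markov and Doob, we may assume that all partial sums are at most $N^{1/3}$ in absolute value.

*Conclusion.* Block $j$ ends at true damage $k_0+jh+o(b)$. The value $\beta_j$ differs from the true number of triggers in the block by $O(N^{1/3})=o(hN^{-1/3})$.

Hence (8) and (9) give the same estimates for $\beta_j$ as in the proof of Theorem 2, now with $d_j=k_c-k_0-(j-\frac12)h$. We obtain (14) with $k_0+\hat k$ in place of $\hat k$. Then (15) holds until the alarm is switched off.

The duration of $A_{\theta-\varepsilon}$ is $O(\ell)$ in probability, so switching off adds only $o(1)$ to $\nu_N$. The discarded events add $O(1/L)$ to $\nu_N$ and $O(\ln L/L)$ to $\tau_N$. Thus $\limsup\nu_N\le\nu(\theta)$ and $\limsup\tau_N\le\tau(\theta)$. Inequality (6) forces both to converge to these values, which proves (a). ∎

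#### *A high detection threshold*

To prove (b), apply Lemma 3 with $h=\min(s/4,N^{3/4})$. With probability tending to one, any $h$ consecutive failures before $k_c-h$ include a trigger. By Lemma 1, with probability tending to one, the collapse is triggered before failure $k_c+h$. All earlier bursts then have size at most $3h+1<s$, so the catalog is empty until the collapse.

Let $\mathcal A$ be the set of loads at which the alarm would be on if the catalog stayed empty. It is independent of the thresholds, and

$$1-\nu_N\le\Pr[F_c\in\mathcal A]+o(1).$$

Given $\varepsilon>0$, choose $K$ and then $K'$ large. Put $y=x_c-Kw$ and $I=[Nf(x_c)-K\sqrt N,\ Nf(x_c)+K\sqrt N]$. By Lemma 1 and (2), with probability at least $1-\varepsilon$ for large $N$,

$$F_c\in I,\qquad |x_*-x_c|\le Kw,\qquad F_c\le\Phi(y)+K'\ell .$$

Use (3) with the bound $\eta\le C/\ell$ from Lemma 2, and change variable to $F=\Phi^*(x)$. This gives

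$$\Pr[F_c\in\mathcal A]\le\varepsilon+o(1)+\frac C\ell\,E\int_{\mathcal A\cap I}\Pr[F-K'\ell\le\Phi(y)\le F]\,dF .$$

The variable $\Phi(y)/y$ is binomial with variance of order $N$, so the probability in the integral is at most $C\ell/\sqrt N$. Hence

$$1-\nu_N\le\varepsilon+o(1)+C\,E|\mathcal A\cap I|/\sqrt N .$$

Taking $\varepsilon<1-\limsup\nu_N$ yields $E|\mathcal A\cap I|\ge c\sqrt N$.

Finally, $F_c\ge\Phi(x_c)$. By the central limit theorem, $F_c$ lies above $I$ with probability bounded away from zero. When it does, and the catalog is empty, the alarm is on throughout $\mathcal A\cap I$. By independence, $ED\ge c\sqrt N$. ∎

## *Discussions and concluding remarks*

The crossover of [1,3] identifies a distance $\delta$ from the critical point through a crossover size of order $\delta^{-2}$. An alarm raised at a fixed such distance stays on for a load of order $N\delta^2$, a finite fraction of the lifetime. An alarm set in advance from exact knowledge of $P$ needs a load of order $N^{1/2}$, the sample-to-sample spread of the strength. Counting bursts reduces this to $N^{1/3}$, with the best possible constant at every miss probability.

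Theorem 1 covers every method based on past observations, including exponent fits, inequality indices, record statistics and trained classifiers. None of them can do asymptotically better than the counting rule. Theorem 3 shows that almost all bursts can go unrecorded at no asymptotic cost, as long as the detection threshold is small compared with $N^{2/3}$.

These results are limits for large $N$, and they concern equal load sharing with a nondegenerate maximum of the load curve. We have not determined the error diagram in the borderline case $s\asymp N^{2/3}$. We make no claim for local load sharing, fuse networks or real faults, where spatial stress concentration matters.

## *References*

[1] S. Pradhan, *Physics models of earthquake*, arXiv:cond-mat/0701204.

[2] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

[3] S. Pradhan, A. Hansen and P. C. Hemmer, Phys. Rev. Lett. **95**, 125501 (2005).

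[4] S. Pradhan and B. K. Chakrabarti, *Precursors and prediction of catastrophic avalanches*, arXiv:cond-mat/0603618.

[5] A. Mayya, E. Berthier and L. Ponson, *How criticality meets bifurcation in compressive failure of disordered solids*, arXiv:2207.12270.

[6] V. Kádár, G. Pál and F. Kun, *Record statistics of bursts signals the onset of acceleration towards failure*, arXiv:2010.11624.

[7] Diksha and S. Biswas, *Prediction of imminent failure using supervised learning in fiber bundle model*, arXiv:2111.09713.

[8] S. Das and S. Biswas, *Critical scaling through Gini index*, arXiv:2211.01281.

[9] S. Sarkar, S. Biswas and B. K. Chakrabarti, arXiv:2609.12109.

[10] J. V. Andersen and D. Sornette, *Optimal prediction of time-to-failure from information revealed by damage*, arXiv:cond-mat/0511134.

[11] Y. Moreno, M. Vázquez-Prada, J. B. Gómez and A. F. Pacheco, arXiv:cond-mat/0304365.

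[12] G. Molchan and V. Keilis-Borok, *Earthquake prediction: probabilistic aspect*, arXiv:0802.1126, and Molchan's earlier papers cited there.

[13] P. Groeneboom, Probab. Theory Related Fields **81**, 79 (1989).

[14] P. Groeneboom, S. Lalley and N. Temme, *Chernoff's distribution and differential equations of parabolic and Airy type*, arXiv:1305.6053.

[15] A. D. Barbour, Adv. Appl. Probab. **13**, 736 (1981); R. L. Smith, Ann. Probab. **10**, 137 (1982); H. E. Daniels and T. H. R. Skyrme, Adv. Appl. Probab. **17**, 85 (1985).

[16] S. Janson, G. Louchard and A. Martin-Löf, *The maximum of Brownian motion with parabolic drift*, arXiv:1002.0497.

[17] D. Aldous, Ann. Probab. **25**, 812 (1997); A. Martin-Löf, J. Appl. Probab. **35**, 671 (1998).

[18] *Subsampling of avalanches in the fiber bundle models of fracture*, arXiv:2512.15582.
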